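\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\LL}{\mathcal L}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\be}{\boldsymbol e}

\title[Sharp moment bounds for products of $L$-functions]
{A short proof of the sharp moment bounds for products of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11M06, 11F66}

\begin{document}

\begin{abstract}
We give a short proof of Hagen's unconditional upper and lower bounds for
mixed moments of $\mathrm{GL}(1)$ and $\mathrm{GL}(2)$ $L$-functions, in the
full range of exponents. Both bounds follow from H\"older's inequality and
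one pointwise lemma, which is proved by the maximum principle. The proof uses
no prime blocks, exceptional sets or twisted fourth moment formulae. The
lower bound needs no twisted moment of any $L$-function.
\end{abstract}
\maketitle

\section{Introduction}

Moments on the critical line measure how often an $L$-function is large.
Mixed moments measure how often several $L$-functions are large together.
This paper gives a simple way to find their order of magnitude.

Fix distinct $L$-functions $L_1,\dots,L_r$. Each $L_j$ is of one of two kinds.
It may be $L(s,\chi)$ for a primitive Dirichlet character $\chi$, the zeta
function included, and then its degree is $d_j=1$. Or it may be $L(s,f)$ for
a primitive holomorphic cusp form $f$ of any level, nebentypus and integral
weight $\geq1$, and then $d_j=2$. For fixed $\bk=(k_1,\dots,k_r)$ put
\[
I_{\bk}(T)=\int_T^{2T}\prod_{j=1}^r|L_j(\tfrac12+it)|^{2k_j}\,dt,
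\qquad |\bk|^2=k_1^2+\dots+k_r^2 .
\]

Under the Grand Riemann Hypothesis, $I_{\bk}(T)$ has order
$T(\log T)^{|\bk|^2}$ for all positive exponents \cite{HagenGRH}.
Unconditionally, for $\zeta(s)$ alone, the upper bound for $k\leq2$ is due to
Heap--Radziwi\l\l--Soundararajan \cite{HRS}. The lower bound is due to
Heath-Brown \cite{HB} for rational $k$, to Radziwi\l\l--Soundararajan
\cite{RS1} for real $k\geq1$, and to Heap--Soundararajan \cite{HS} for all
$k>0$. For products, Akbary--Fodden \cite{AF} obtained the lower bound for
rational exponents, and Gun--Kumar--Thakur \cite{GKT} for exponents with
rational ratios. Hagen \cite{Hagen} recently established the following two
theorems, which we reprove.

\begin{thm}\label{upper}
Let $k_1,\dots,k_r>0$ satisfy $d_1k_1+\dots+d_rk_r\leq2$. Then
$I_{\bk}(T)\ll T(\log T)^{|\bk|^2}$.
\end{thm}

\begin{thm}\label{lower}
Let $k_1,\dots,k_r>0$. Then $I_{\bk}(T)\gg T(\log T)^{|\bk|^2}$.
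\end{thm}

\begin{rem}
Hagen asks whether the lower bound can be proved without twisted moments,
and whether GRH can be removed from the lower bounds of
Durkan--Karak--Mahatab \cite{DKM} for Dedekind zeta functions. Our proof
does both; see the end of Section~\ref{computations}.
\end{rem}

The proofs in \cite{HRS,HS,GKT,Hagen} follow Harper \cite{Harper} and
Radziwi\l\l--Soundararajan \cite{RS2}. They split the primes into blocks,
truncate an exponential on each block, and treat separately those $t$ for
which some block is large. The purpose is to build Dirichlet polynomials
that multiply like real powers of Euler products.

We use ordinary smoothed partial sums instead. These multiply correctly far
to the right of the critical line, and that turns out to be enough. Let $U$
be a product of positive powers of moduli of holomorphic functions, of
polynomial size in $T$ and very close to $1$ for $\Re s\geq3/2$.
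Lemma~\ref{pointwise} shows that a weighted average of $U$ along the
critical line, at scale $1/\log T$ around $\frac12+it$, is $\gg1$ for
\emph{every} $t$.

\subsubsection*{Strategy for the upper bound}
We take for $U$ a product of powers of partial sums whose Euler products
cancel. We insert its average into $I_{\bk}(T)$ and apply H\"older's
inequality. The H\"older weights and the Euler products being imitated are
those of \cite{Hagen}, which adapts \cite{HRS}. As in those papers, some
published off-diagonal information is needed for each single $L$-function.
We quote Wu's twisted second moment \cite{Wu} and Harcos's bound for shifted
convolution sums \cite{Harcos}. They replace the twisted moments quoted in
\cite{Hagen}, one of which is a privately communicated formula. The idea of
passing beyond the second moment by a twist longer than $T^{1/2}$ is due to
Bettin--Chandee--Radziwi\l\l\ \cite{BCR}.

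\subsubsection*{Strategy for the lower bound}
We take for $U$ the product $\prod_j|L_j|^{k_j}$ times a mollifier. We
multiply its average by the square of an amplifier and apply
Cauchy--Schwarz. Pairing a mollifier with an amplifier is familiar from
Chandee--Li \cite{CL} and from \cite{HS}.

Lemma~\ref{pointwise} descends from Heath-Brown's argument \cite{HB}, in
which convexity carries a power saving from the region of absolute
convergence to within $O(1/\log T)$ of the critical line. That argument is
combined with prime blocks in \cite{GKT} and in \cite{Hagen}, where the
combination is credited to an unpublished idea of Radziwi\l\l. Local forms
of convexity appear in Balasubramanian--Ramachandra \cite{BR}, and averages
at scale $1/\log$ in Thakur \cite{Thakur}. Heath-Brown needs rational
exponents in order to have a single-valued function. We avoid this by
estimating the derivative of the multivalued product, whose modulus is
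single-valued. We have not found the lemma, or this route to upper bounds,
in the literature.

\subsubsection*{Structure of the paper}
Section~\ref{reductions} deduces both theorems from Lemma~\ref{pointwise}
and two mean value estimates. Section~\ref{twisted} collects what we need
about individual $L$-functions. Section~\ref{computations} proves the three
statements used in Section~\ref{reductions}. The appendix recalls a standard
prime sum.

\section{The two reductions and proofs of the main theorems}\label{reductions}

\subsection{Notation and the pointwise lemma}
Throughout, $T$ is large and
\[
\LL=\log T,\qquad \eta=\frac1{500},\qquad
s_v=\frac12+it+\frac{iv}{\LL},\qquad
d\mu_B(v)=\frac{\mathbf 1_{|v|\leq T}\,dv}{(1+|v|)^{B}} .
\]
In particular $s_0=\frac12+it$. Implied constants may depend on the $L_j$
and on all fixed parameters, but not on $T$, $t$ or the shifts. We write
$\be_j$ for the $j$th coordinate vector of $\mathbb R^r$.

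The functions $L_j(s)=\sum_n\lambda_j(n)n^{-s}$ have the following standard
properties.
\begin{itemize}
\item[(P1)] $L_j$ has an Euler product of degree $d_j$ whose local roots have
modulus at most $1$ (see \cite{Deligne,DS} for cusp forms).
\item[(P2)] $L_j$ is holomorphic for $s\neq1$ and grows polynomially in
vertical strips.
\item[(P3)] $\sum_{p\leq x}\lambda_i(p)\overline{\lambda_j(p)}/p
=\mathbf 1_{i=j}\log\log x+O(1)$ for $x\geq3$ (see the appendix).
\end{itemize}
For $\bc\in\mathbb R^r$, use the Euler products to define
\[
\prod_{j=1}^rL_j(s)^{c_j}=\sum_{n\geq1}\frac{\lambda_{\bc}(n)}{n^s}
\qquad(\Re s>1).
\]
The function $\lambda_{\bc}$ is multiplicative, and
$\lambda_{\bc}(p)=\sum_jc_j\lambda_j(p)$. By (P1) it is bounded in modulus
by a fixed divisor function $\tau_M$. A \emph{truncation of type $\bc$} is a
Dirichlet polynomial
\begin{equation}\label{truncation}
\sum_{(n,Q)=1}\frac{\lambda_{\bc}(n)}{n^s}\,V\Big(\frac{\log n}{\LL}\Big),
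\end{equation}
where $Q\in\mathbb N$ and the real function $V\in C_c^\infty(\mathbb R)$ do
not depend on $T$.

Let $Q_0$ be the product of the moduli of the characters among the $L_j$.
Let $L_j^*$ be $L_j$ without its Euler factors at $p\mid Q_0$. Fix a $V$
that equals $1$ on $[0,\eta]$ and $0$ on $[2\eta,\infty)$, and let
$D_{\bc}(s)$ be \eqref{truncation} with this $V$ and $Q=Q_0$. Thus
$D_{\boldsymbol 0}=1$. Trivial estimates give $|D_{\bc}(s)|\leq T$ for
$\Re s\geq\frac12$, and
\begin{equation}\label{farright}
|D_{\bc}(s)|=\big(1+O(T^{-\eta/3})\big)\prod_{j=1}^r|L_j^*(s)|^{c_j}
\qquad(\Re s\geq\tfrac32).
\end{equation}

\begin{lem}\label{pointwise}
Fix $a_1,\dots,a_\ell,A,B>0$ and $0<\delta\leq1$. Let $f_1,\dots,f_\ell$ be
holomorphic on a neighbourhood of the rectangle
\[
\mathcal R=\{z:\ 0\leq\Re z\leq3\LL,\ |\Im z|\leq T\},
\]
and put $U=\prod_\nu|f_\nu|^{a_\nu}$. Suppose that $U\leq T^A$ on
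$\mathcal R$, and that $|U-1|\leq T^{-\delta}$ on the part of $\mathcal R$
where $\Re z\geq\LL$. Then, for large $T$,
\[
\int U(iv)\,d\mu_B(v)\gg1 .
\]
The implied constant and the threshold for $T$ depend only on the fixed
parameters.
\end{lem}

The proof is in Section~\ref{computations}.

\subsection{Reduction for the upper bound}
We need the following mean values, also proved in
Section~\ref{computations}.

\begin{prop}\label{means}
Fix $\bb,\bc\in\mathbb R^r$. There is a constant $C$ such that, for
$|v|\leq T$ and $1\leq j\leq r$,
\begin{align}
\int_T^{2T}|D_{\bb}(s_0)|^4\,|D_{\bc}(s_v)|^2\,dt
&\ll(1+|v|)^C\,T\LL^{|2\bb+\bc|^2},\label{meanD}\\
\int_T^{2T}|L_j(s_0)|^{4/d_j}\,|D_{\bc}(s_v)|^2\,dt
&\ll(1+|v|)^C\,T\LL^{|(2/d_j)\be_j+\bc|^2}.\label{meanL}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{upper}]
For $1\leq j\leq r$ put
\[
\vartheta_j=\frac{d_jk_j}2,\qquad F_j=L_j^{2/d_j},\qquad
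\bc_j=\bk-\frac2{d_j}\be_j .
\]
Put also $\vartheta_0=1-\sum_{j\geq1}\vartheta_j\geq0$, $F_0=1$ and
$\bc_0=\bk$. The index $0$ is omitted below if $\vartheta_0=0$. Since
$\sum_{j\geq0}\vartheta_j\bc_j=\boldsymbol0$, \eqref{farright} shows that
\[
U(z)=\prod_{j=0}^r|D_{\bc_j}(s_0+z/\LL)|^{2\vartheta_j}
\]
satisfies the hypotheses of Lemma~\ref{pointwise} for every $t$, with $A=2$
and $\delta=\eta/4$. Multiply the conclusion by
$\prod_{j\geq1}|L_j(s_0)|^{2k_j}=\prod_{j\geq0}|F_j(s_0)|^{2\vartheta_j}$,
integrate over $t$, and apply H\"older's inequality in $t$. This gives
\[
I_{\bk}(T)\ll\int\prod_{j=0}^r
\Big(\int_T^{2T}|F_j(s_0)D_{\bc_j}(s_v)|^2\,dt\Big)^{\vartheta_j}d\mu_B(v).
\]
By Proposition~\ref{means}, each inner integral is
$\ll(1+|v|)^CT\LL^{|\bk|^2}$. Take $B=C+2$.
\end{proof}

\subsection{Reduction for the lower bound}
Besides \eqref{meanD}, we need only the following elementary estimate.

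\begin{lem}\label{amplifier}
We have $\displaystyle\int_{5T/4}^{7T/4}|D_{\bk}(s_0)|^2\,dt\gg
T\LL^{|\bk|^2}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $5T/4\leq t\leq7T/4$, so that $T\leq\Im s_v\leq2T$ for $|v|\leq T$. By
(P2) and \eqref{farright}, Lemma~\ref{pointwise} applies to
\[
U(z)=|D_{-\bk}(s_0+z/\LL)|\prod_{j=1}^r|L_j^*(s_0+z/\LL)|^{k_j}.
\]
Since $L_j^*(s_v)\ll|L_j(s_v)|$, we obtain
\[
1\ll\int|D_{-\bk}(s_v)|\prod_{j=1}^r|L_j(s_v)|^{k_j}\,d\mu_B(v).
\]
Multiply by $|D_{\bk}(s_0)|^2$ and integrate over $t$. By
Lemma~\ref{amplifier} and Cauchy--Schwarz,
\[
T\LL^{|\bk|^2}\ll I_{\bk}(T)^{1/2}\int
\Big(\int_T^{2T}|D_{\bk}(s_0)|^4|D_{-\bk}(s_v)|^2\,dt\Big)^{1/2}d\mu_B(v).
\]
Take $B=C+2$. By \eqref{meanD} the right side is
$\ll(I_{\bk}(T)\,T\LL^{|\bk|^2})^{1/2}$, and the theorem follows.
\end{proof}

\section{Dirichlet polynomials and twisted second moments}\label{twisted}

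We use the mean value theorem \cite{MV}: for any interval $J$,
\begin{equation}\label{MVT}
\int_J\Big|\sum_{n\leq N}\frac{\alpha(n)}{n^{1/2+it}}\Big|^2dt
=\big(|J|+O(N)\big)\sum_{n\leq N}\frac{|\alpha(n)|^2}n .
\end{equation}
The rest of this section is needed only for \eqref{meanL}.

\subsection{The approximate functional equation}
We need it only as an inequality.

\begin{lem}\label{AFE}
For each $j$ there is a truncation $S_j$ of type $\be_j$, with $Q=1$ and
length at most $T^{d_j/2+3\eta}$, such that for every fixed integer
$B\geq2$,
\[
|L_j(s_0)|^2\ll\int|S_j(s_u)|^2\,d\mu_B(u)+T^{-B}\qquad(T\leq t\leq2T).
\]
\end{lem}

\begin{proof}
We drop the index $j$. The completed function $\Lambda=\gamma L$ satisfies
$\Lambda(s)=\epsilon\overline{\Lambda(1-\bar s)}$ with $|\epsilon|=1$. Here
$\gamma(s)=Y^s\Gamma(ds/2+\kappa)$ for some $Y>0$ and $\kappa\geq0$. Put
$R=(B+2)/\eta$, $\omega=\eta\LL/B$, and
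\[
G(z)=e^{z^2}\Big(\frac{\sinh\omega z}{\omega z}\Big)^B,\qquad
J=\frac1{2\pi i}\int_{(R)}L(s_0+z)\frac{\gamma(s_0+z)}{\gamma(s_0)}
G(z)\frac{dz}z .
\]
The function $G$ is entire, even and real on $\mathbb R$, and $G(0)=1$. Move
the line to $\Re z=-R$ and apply the functional equation. This gives
\[
L(s_0)=J+\epsilon\frac{\overline{\gamma(s_0)}}{\gamma(s_0)}\,\overline J
+O(e^{-T}),
\]
where the error comes from the poles of $\Lambda$ when $L=\zeta$. By
Stirling's formula,
\begin{equation}\label{kernel}
\frac{\gamma(s_0+z)}{\gamma(s_0)}G(z)\ll
T^{(d/2+\eta)\Re z}\,e^{-|\Im z|}\,|z\LL|^{-B}\qquad(0<\Re z\leq R).
\end{equation}

Let $S$ be \eqref{truncation} with $\bc=\be_j$, $Q=1$, and a $V$ that equals
$1$ on $[0,d/2+2\eta]$ and $0$ on $[d/2+3\eta,\infty)$. On $\Re z=R$ we have
$(L-S)(s_0+z)\ll T^{(d/2+2\eta)(1-R)}$. So replacing $L$ by $S$ in $J$ costs
$O(T^{2-\eta R})=O(T^{-B})$. Having done so, move the line to
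$z=(1+iu)/\LL$, $u\in\mathbb R$. By \eqref{kernel} the range $|u|>T$ is
negligible, and
\[
L(s_0)\ll\int|S(s_u+1/\LL)|\,d\mu_B(u)+T^{-B}.
\]
Now $S_j(s)=S(s+1/\LL)$ is the truncation with weight $e^{-x}V(x)$.
Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Dirichlet $L$-functions}
For a character $\chi$ and a finitely supported sequence $\alpha$, put
\begin{equation}\label{Zdef}
Z(z)=\sum_{m,n}\frac{\alpha(m)\overline{\alpha(n)}\,\overline{\chi(m)}\chi(n)}
{[m,n]}\Big(\frac{(m,n)^2}{mn}\Big)^z .
\end{equation}

\begin{prop}[Wu]\label{WuProp}
Fix a primitive character $\chi$ modulo $q\geq1$ and $\theta<17/33$. Let
$\alpha(n)\ll_\varepsilon n^\varepsilon$ be supported on integers
$n\leq T^\theta$ coprime to $q$. There are constants $c_q$ and
$\varepsilon_\theta>0$ such that
\[
\int_T^{2T}\Big|L(s_0,\chi)\sum_n\frac{\alpha(n)}{n^{s_0}}\Big|^2dt
=T\,\frac{\varphi(q)}q\Big((\LL+c_q)Z(0)+Z'(0)\Big)
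+O(T^{1-\varepsilon_\theta}).
\]
\end{prop}

This is the unshifted case of \cite[Theorem~1.1(A)]{Wu}; see also
Proposition~3.1 there. Wu writes the coefficients as $\chi(n)a(n)$. For
$\zeta(s)$ the result goes back to \cite{BCR}.

\subsection{Holomorphic cusp forms}

\begin{prop}[Harcos]\label{HarcosProp}
Fix a primitive holomorphic cusp form $f$ of any integral weight, level and
nebentypus. Let $X\geq1$. Let $F(x,y)$ be smooth and supported where
$x\asymp y\asymp X$, with $x^iy^jF^{(i,j)}\ll_{i,j}1$ for all $i,j\geq0$.
Then, uniformly for coprime $a,b\geq1$ and $h\neq0$,
\[
\sum_{am-bn=h}\lambda_f(m)\overline{\lambda_f(n)}F(am,bn)
\ll_\varepsilon X^{9/10+\varepsilon}.
\]
\end{prop}

This is \cite[Theorem~1]{Harcos} with $P=1$ and $Y=X$, applied to $f$ and its
dual form. The two forms are interchanged when $h<0$.

\begin{lem}\label{cusp}
Let $L_j=L(s,f)$. Let $E(s)=\sum_{a\leq T^{2\eta}}x_aa^{-s}$ with
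$x_a\ll_\varepsilon a^\varepsilon$, and write
$S_j(s)E(s)=\sum_n\alpha(n)n^{-s}$. Then
\[
\int_0^{3T}|S_j(s_0)E(s_0)|^2\,dt\ll T\sum_n\frac{|\alpha(n)|^2}n+T^{0.92}.
\]
\end{lem}

\begin{proof}
Fix a Schwartz function $\Phi\geq\mathbf 1_{[0,3]}$ such that
$\widehat\Phi(\xi)=\int\Phi(x)e^{-i\xi x}dx$ is supported in $[-1,1]$. Insert
the weight $\Phi(t/T)$, integrate over $\mathbb R$, and expand the square.
The diagonal gives the first term. The remaining terms sum to
$T\sum_{a,b}x_a\overline{x_b}\,\Sigma(a,b)$, where
\[
\Sigma(a,b)=\sum_{h\neq0}\ \sum_{am-bn=h}\lambda_f(m)\overline{\lambda_f(n)}\,
\frac{w(m)w(n)}{\sqrt{ambn}}\,
\widehat\Phi\Big(T\log\Big(1+\frac h{bn}\Big)\Big)
\]
and $w(m)$ is the smooth weight in $S_j$.

Since $\Sigma(ga,gb)=\Sigma(a,b)/g$, it suffices to bound $\Sigma(a,b)$ for
coprime $a,b$. Split it smoothly into $O(\LL)$ dyadic pieces with
$am\asymp bn\asymp X\ll T^{1+5\eta}=T^{1.01}$. Only $0<|h|\ll X/T$
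contribute. For such $h$, the function $T\log(1+h/y)$ and all its derivatives
with respect to $\log y$ are $O(1)$ on $y\asymp X$. The same holds for $w$.
Hence the weight in the inner sum is $X^{-1}F(am,bn)$, with $F$ as in
Proposition~\ref{HarcosProp}. Each piece is therefore
$\ll X^{9/10+\varepsilon}/T$, and $T\,\Sigma(a,b)\ll T^{0.91}$. There are at
most $T^{4\eta}=T^{0.008}$ pairs $a,b$.
\end{proof}

\section{The pointwise lemma and the moment computations}\label{computations}

\subsection{The pointwise lemma}

\begin{proof}[Proof of Lemma~\ref{pointwise}]
The integral decreases as $B$ grows, so we may assume $B\geq A+1$. The
function
\[
W(z)=U(z)\,|1+z|^{-B}
\]
is continuous and subharmonic on $\mathcal R$. It is at most $1/\LL$ on the
top, bottom and right sides. Compare $W$ with the half-plane Poisson
integral of its values on the left side. The maximum principle gives, for
$z\in\mathcal R$ with $\Re z\geq1$,
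\[
W(z)\leq\frac1\pi\int_{-T}^T\frac{\Re z}{|z-iv|^2}\,W(iv)\,dv+\frac1\LL
\ll\int U(iv)\,d\mu_B(v)+\frac1\LL .
\]
So it suffices to find one such $z$ with $W(z)\gg1$. We may therefore assume
\begin{equation}\label{small}
U(z)\leq|1+z|^B\qquad(z\in\mathcal R,\ \Re z\geq1).
\end{equation}

Fix $N$ with $Na_\nu>1$ for all $\nu$, and consider
$g=\prod_\nu f_\nu^{Na_\nu}$. Away from the finitely many zeros of the
$f_\nu$ in $\mathcal R$, it has local holomorphic branches. Any two branches
differ by a constant factor of modulus one. Hence $|g|=U^N$ and $|g'|$ are
single-valued, $|g'|^2$ is subharmonic, and $\Delta|g|^2=4|g'|^2$.

Near a zero $\rho$, the function $g$ is $(z-\rho)^b$ times a holomorphic
function, with $b>1$. So $|g|^2$ is of class $C^2$ there, and $|g'|$ extends
continuously with value $0$ at $\rho$. The sub-mean-value inequality for
$|g'|^2$ is trivial at $\rho$. Thus $|g'|^2$ is subharmonic, and
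$\Delta|g|^2=4|g'|^2$, on all of $\mathcal R$. For the same reason
$|g'\psi|^2$ is subharmonic for every holomorphic $\psi$.

Let $\mathcal R'=\{2\leq\Re z\leq2\LL,\ |\Im z|\leq T-1\}$. For
$z\in\mathcal R'$, subharmonicity and Green's formula (the Littlewood--Paley
identity) give
\begin{align*}
|g'(z)|^2&\leq\frac2\pi\iint_{|w|<1}|g'(z+w)|^2\log\frac1{|w|}\,dA(w)\\
&=\frac1{2\pi}\int_0^{2\pi}|g(z+e^{i\theta})|^2\,d\theta-|g(z)|^2 .
\end{align*}
By \eqref{small} this is $O(|1+z|^{2NB})$. On the side $\Re z=2\LL$ it is
$O(T^{-\delta})$, because both terms are $1+O(T^{-\delta})$. Also
$e^{\delta\Re z/2}\leq T^\delta\leq T$ on $\mathcal R'$. Therefore the
subharmonic function
\[
|g'(z)|^2\,e^{\delta\Re z/2}\,|1+z|^{-2NB-1}
\]
is $O(1)$ on all four sides of $\mathcal R'$, and hence inside. In
particular
\[
|g'(x)|\ll x^{NB+1}e^{-\delta x/4}\qquad(2\leq x\leq2\LL).
\]
For a sufficiently large constant $x_0\geq2$ it follows that
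\[
|g(x_0)|\geq|g(2\LL)|-\int_{x_0}^{2\LL}|g'(x)|\,dx\geq\frac12 .
\]
Thus $W(x_0)\geq2^{-1/N}(1+x_0)^{-B}\gg1$, as required.
\end{proof}

\subsection{Coefficient sums}

\begin{lem}\label{coefficients}
Fix truncations $P_1,\dots,P_\ell$ whose types sum to $\bc$ and whose product
has length at most $T^2$. For real $v_1,\dots,v_\ell$ write
\[
\prod_{\nu=1}^\ell P_\nu(s+iv_\nu/\LL)=\sum_n\frac{\alpha(n)}{n^s},
\qquad H=2+\sum_\nu|v_\nu| .
\]
Then $\alpha(n)\ll_\varepsilon n^\varepsilon$, and there is a constant $C$
such that
\begin{equation}\label{diagonal}
\sum_n\frac{|\alpha(n)|^2}n\ll H^C\LL^{|\bc|^2}.
\end{equation}
If $L_j=L(s,\chi)$, then the sum \eqref{Zdef} satisfies
\begin{equation}\label{gcdsum}
Z(z)\ll H^C\LL^{|\bc+\be_j|^2-1}\qquad(|z|\leq1/\LL).
\end{equation}
\end{lem}

\begin{proof}
Let $P_\nu$ have type $\bc_\nu$, modulus $Q_\nu$ and weight $V_\nu$. By
Fourier inversion, $V_\nu(x)=\int\phi_\nu(\xi)e^{-i\xi x}d\xi$ with
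$\phi_\nu$ a Schwartz function. Hence
\[
\alpha(n)=\int_{\mathbb R^\ell}\beta_{\boldsymbol\xi}(n)
\prod_\nu\phi_\nu(\xi_\nu)\,d\boldsymbol\xi,
\]
where $\beta_{\boldsymbol\xi}$ is the Dirichlet convolution of the $\ell$
functions
$\mathbf 1_{(n,Q_\nu)=1}\lambda_{\bc_\nu}(n)n^{-i(v_\nu+\xi_\nu)/\LL}$. It is
multiplicative and bounded by a fixed divisor function. This proves the first
claim.

In both sums we may restrict to integers with no prime factor above $T^2$.
Insert the last formula for $\alpha$ and for $\overline\alpha$, with
variables $\boldsymbol\xi$ and $\boldsymbol\xi'$. Write
$\beta=\beta_{\boldsymbol\xi}$ and $\beta'=\beta_{\boldsymbol\xi'}$. Each sum
becomes an integral of an Euler product over $p\leq T^2$. The factors
converge absolutely and are $O(1)$, since $|z|\leq\frac14$. Outside a fixed
finite set of primes, they are respectively
\begin{gather*}
1+\frac{\beta(p)\overline{\beta'(p)}}p+O(p^{-2}),\\
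1+\frac{\beta(p)\overline{\beta'(p)}
+p^{-z}\big(\beta(p)\overline{\chi(p)}+\overline{\beta'(p)}\chi(p)\big)}p
+O(p^{-3/2}).
\end{gather*}
Put $K=H+\sum_\nu(|\xi_\nu|+|\xi'_\nu|)$ and $e_p=\min(1,K\log p/\LL)$. For
these primes, $\beta(p)$ and $\beta'(p)$ equal $\lambda_{\bc}(p)+O(e_p)$, and
$p^{-z}=1+O(e_p)$. Mertens' estimates, split at $\log p=\LL/K$, give
$\sum_{p\leq T^2}e_p/p\ll\log K$. Since $|1+w|\leq\exp(\Re w+|w|^2/2)$, the
two products are bounded by
\[
K^{O(1)}\exp\Big(\sum_{p\leq T^2}\frac{|\lambda_{\bc}(p)|^2}p\Big)
\quad\text{and}\quad
K^{O(1)}\exp\Big(\sum_{p\leq T^2}\frac{|\lambda_{\bc}(p)+\chi(p)|^2-1}p\Big).
\]
Apply (P3), and integrate against the rapidly decaying $\phi_\nu$.
\end{proof}

\subsection{The mean values}

\begin{proof}[Proof of Proposition~\ref{means}]
The polynomial $D_{\bb}(s)^2D_{\bc}(s+iv/\LL)$ has length at most
$T^{6\eta}$. So \eqref{meanD} follows from \eqref{MVT} and \eqref{diagonal}.

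For \eqref{meanL} it suffices to prove that, for $|u|,|v|\leq T$,
\begin{equation}\label{goal}
\int_T^{2T}|L_j(s_0)|^{4/d_j-2}\,|S_j(s_u)D_{\bc}(s_v)|^2\,dt
\ll(1+|u|+|v|)^C\,T\LL^{|(2/d_j)\be_j+\bc|^2}.
\end{equation}
Indeed, we then apply Lemma~\ref{AFE} to one factor $|L_j(s_0)|^2$ in
\eqref{meanL}. We choose $B\geq C+2$ so large that, by (P2), the term
$T^{-B}$ contributes $O(1)$.

Suppose $d_j=2$. Translate $t$ by $u/\LL$ and apply Lemma~\ref{cusp} with
$E(s)=D_{\bc}(s+i(v-u)/\LL)$. The types sum to $\be_j+\bc$, so
\eqref{diagonal} gives \eqref{goal}.

Suppose $d_j=1$, with $L_j=L(s,\chi)$ and $\chi$ of modulus $q$. The
polynomial $S_j(s+iu/\LL)D_{\bc}(s+iv/\LL)$ is supported on integers coprime
to $q$. Its length is at most $T^{0.51}$, and $0.51<17/33$. By
Proposition~\ref{WuProp} and Cauchy's estimate for $Z'(0)$, the integral in
\eqref{goal} is
\[
\ll T\LL\max_{|z|\leq1/\LL}|Z(z)|+T .
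\]
The types again sum to $\be_j+\bc$, so \eqref{gcdsum} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{amplifier}]
By \eqref{MVT} the integral is
$\gg T\sum_{n\leq T^\eta,\,(n,Q_0)=1}|\lambda_{\bk}(n)|^2/n$. Let $P$ be the
product of the primes $p\leq T^\varepsilon$ not dividing $Q_0$, and put
\[
\Pi=\sum_{n\mid P}\frac{|\lambda_{\bk}(n)|^2}n
=\prod_{p\mid P}\Big(1+\frac{|\lambda_{\bk}(p)|^2}p\Big).
\]
Writing $\log n=\sum_{p\mid n}\log p$, we find
\[
\sum_{n\mid P}\frac{|\lambda_{\bk}(n)|^2}n\log n
\leq\Pi\sum_{p\mid P}\frac{|\lambda_{\bk}(p)|^2\log p}p
\leq\tfrac12\eta\LL\,\Pi,
\]
provided the constant $\varepsilon>0$ is small enough. So the terms with
$n\leq T^\eta$ contribute at least half of $\Pi$. Finally
$\Pi\gg\LL^{|\bk|^2}$ by (P3).
\end{proof}

\begin{rem}
The proof of Theorem~\ref{lower} uses neither the bound $d_j\leq2$ nor the
functional equation. It uses (P3) only to evaluate
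$\sum_{p\leq T}|\lambda_{\bk}(p)|^2/p$. Its other estimates are unchanged if
$L_j(s)$ is replaced by $L_j(s+ib_j)$ with real $|b_j|\leq T/2$. So for any
fixed Euler products satisfying (P1) and (P2), it gives, uniformly in these
shifts,
\[
\int_T^{2T}\prod_{j=1}^r|L_j(\tfrac12+it+ib_j)|^{2k_j}\,dt\gg
T\exp\Big(\sum_{p\leq T}\frac1p\Big|\sum_{j=1}^rk_j\lambda_j(p)p^{-ib_j}
\Big|^2\Big).
\]
For Dedekind zeta functions this is the lower bound proved under GRH in
\cite{DKM}.
\end{rem}

\appendix
\section{Orthogonality over primes}

We recall why (P3) holds. The $L_j$ belong to pairwise non-isomorphic unitary
cuspidal representations $\pi_j$. Let $L_{ij}(s)$ be the Rankin--Selberg
$L$-function of $\pi_i\times\widetilde\pi_j$ without its ramified factors. By
(P1) and Mertens' estimates,
\[
\sum_{p\leq x}\frac{\lambda_i(p)\overline{\lambda_j(p)}}p
=\sum_p\frac{\lambda_i(p)\overline{\lambda_j(p)}}{p^{1+1/\log x}}+O(1)
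=\log L_{ij}\Big(1+\frac1{\log x}\Big)+O(1).
\]
At $s=1$ the function $L_{ij}$ has a simple pole if $i=j$, and is holomorphic
and non-zero if $i\neq j$ \cite{JS,Shahidi}. This gives (P3).

\end{document}
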